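# Branched master continued fractions for D-permutations, with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a branched master T-fraction for D-permutations of every order $m\ge1$. For $m=1$ it contains the first master T-fraction of Deb and Sokal and strictly refines Deb's cycle-counting one. For general $m$ it yields branched S-fractions for the higher-order Gandhi polynomials and their $q$-analogues. We also solve Open Problem 4.4 of Deb and Sokal. Finally, for positive weights, we determine exactly when their original master polynomial, weighted by cycles, has a polynomial J-fraction.

## 1. Background and results

### 1.1 Statistics

Let $\sigma\in\mathfrak S_N$. An index $i$ that is not fixed has one of four *types*:

- a *valley*, if $\sigma^{-1}(i)>i<\sigma(i)$;
- a *peak*, if $\sigma^{-1}(i)<i>\sigma(i)$;
- a *double rise*, if $\sigma^{-1}(i)<i<\sigma(i)$;
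- a *double fall*, if $\sigma^{-1}(i)>i>\sigma(i)$.

Fixed points form a fifth type. Put
$$O_i=\{t\le i:\sigma^{-1}(t)>i\},\qquad T_i=\{t>i:\sigma^{-1}(t)\le i\},\qquad h_i=|O_i|=|T_i|.$$
Then $h_i-h_{i-1}$ is $1$ at a valley, $-1$ at a peak, and $0$ otherwise. The *level* of $i$ is $\max(h_{i-1},h_i)$. Define the labels
$$\begin{aligned}
\operatorname{up}(i)&=\bigl(\#\{t\in T_i:t<\sigma(i)\},\ \#\{t\in T_i:t>\sigma(i)\}\bigr)&&\text{if }\sigma(i)>i,\\
\operatorname{low}(i)&=\bigl(\#\{t\in O_{i-1}:t>\sigma(i)\},\ \#\{t\in O_{i-1}:t<\sigma(i)\}\bigr)&&\text{if }\sigma(i)<i.
\end{aligned}$$
These are the pairs (ucross, unest) and (lcross, lnest) of [DS]. At level $k$ they lie in
$$\Lambda_k=\{(\ell,\ell')\in\mathbb N^2:\ell+\ell'=k-1\}.$$
A family $(a_{\ell,\ell'})$ is *flat at level $k$* if it is constant on $\Lambda_k$. It is *flat* if this holds for all $k$.

A *D-permutation* of $[2n]$ has $\sigma(i)\ge i$ for odd $i$ and $\sigma(i)\le i$ for even $i$. Its *master weight* is a product over its indices. A valley contributes $a_{\operatorname{up}(i)}$, a peak $b_{\operatorname{low}(i)}$, a double fall $c_{\operatorname{low}(i)}$, and a double rise $d_{\operatorname{up}(i)}$. A fixed point of level $k$ contributes $e_k$ if it is even and $f_k$ if it is odd.

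### 1.2 Best previous results

Building on Sokal and Zeng [SZ], Deb and Sokal found a T-fraction for the sum of the master weights [DS, Theorem 3.11]. With an extra factor $\lambda^{\operatorname{cyc}\sigma}$, the following is known.

- There is a T-fraction when $a$ is flat. This was proved in [DS, Theorem 4.10] with modified labels at double rises. Deb [D] proved it with the labels above, settling [DS, Conjecture 4.1]. According to [DS], the resulting loss of symmetry "seems to be inherent in including the counting of cycles".
- Flatness is not needed when $\lambda=-1$ [DS2].
- One three-variable specialization has no J-fraction with polynomial coefficients [DS, Appendix].

Two further questions are relevant. Open Problem 4.4 of [DS] asks for statistics on D-permutations giving a prescribed ten-variable S-fraction. Pétréolle, Sokal and Zhu conjectured branched continued fractions for higher-order generalizations of the Genocchi numbers ([PSZ, Conjecture 16.1]; see the introduction of [DS]). The associated Gandhi polynomials have combinatorial models, most recently in [HMZ]. I know of no earlier solution to either question.

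### 1.3 New results

For a valley $i$, let $\rho(i)$ be the first term of $\sigma(i),\sigma^2(i),\dots$ that is at most $i$. Then $\rho(i)\in O_i$. Define the *return label*
$$\operatorname{ret}(i)=\bigl(\#\{t\in O_i:t<\rho(i)\},\ \#\{t\in O_i:t>\rho(i)\}\bigr)\in\Lambda_{h_i}.$$
For example, $\sigma=51637284$ has $\operatorname{up}(3)=(1,0)$ and $\operatorname{ret}(3)=(0,1)$. Since $i=\max O_i$ at a valley,
$$\text{the second coordinate of }\operatorname{ret}(i)\text{ is }0\iff i\text{ is the minimum of its cycle}.\tag{1}$$

Fix $m\ge1$, put $p=m+1$, and let $r(i)\in\{0,\dots,m\}$ be the residue of $i+1$ modulo $p$. A *D-permutation of order $m$* is a $\sigma\in\mathfrak S_{pn}$ with $\sigma(i)\ge i$ when $r(i)=0$, and $\sigma(i)\le i$ otherwise. Order $1$ gives the usual notion.

Fix any set $K$ of positive integers. An index $i$ of level $k$, with $r=r(i)$, receives the following weight.

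| Type, when $r=0$ | Weight | Type, when $1\le r\le m$ | Weight |
|---|---|---|---|
| valley | $a_{\operatorname{ret}(i)}$ if $k\in K$, else $a_{\operatorname{up}(i)}$ | peak | $b^{(r)}_{\operatorname{low}(i)}$ |
| double rise | $d_{\operatorname{up}(i)}$ | double fall | $c^{(r)}_{\operatorname{low}(i)}$ |
| fixed | $f_k$ | fixed | $e^{(r)}_k$ |

Let $Q_n$ be the sum, over D-permutations of order $m$ of $[pn]$, of the product of these weights. It involves $3m+3$ infinite families of independent indeterminates. Put
$$A_k=\sum_{\xi\in\Lambda_k}a_\xi,\quad B_k^{(r)}=\sum_{\xi\in\Lambda_k}b^{(r)}_\xi,\quad C_k^{(r)}=e^{(r)}_k+\sum_{\xi\in\Lambda_k}c^{(r)}_\xi,\quad D_k=f_k+\sum_{\xi\in\Lambda_k}d_\xi .$$

Following [PSZ], the *$m$-branched T-fraction* with coefficients $(\alpha_j,\delta_j)_{j\ge m}$ is the series $F_0$ defined by
$$F_j=\frac1{1-\delta_{j+m}\,t\,F_{j+1}\cdots F_{j+m-1}-\alpha_{j+m}\,t\,F_{j+1}\cdots F_{j+m}}\qquad(j\ge0).\tag{2}$$
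It is an *S-fraction* if all $\delta_j$ vanish. For $m=1$ these are the classical T- and S-fractions.

**Theorem 1.** For every $m$ and $K$, the series $\sum_n Q_nt^n$ is the $m$-branched T-fraction with
$$\delta_m=f_0\prod_{s=1}^m e_0^{(s)},\qquad \delta_j=0\quad(j>m),$$
and, for $k\ge1$ and $1\le r\le m$,
$$\alpha_{pk+r-2}=A_kB_k^{(r)}\prod_{s=1}^{r-1}C_k^{(s)}\prod_{s=r+1}^{m}C_{k-1}^{(s)},\qquad \alpha_{pk+m-1}=D_k\prod_{s=1}^mC_k^{(s)} .$$
If $K$ contains all levels, inserting $\lambda^{\operatorname{cyc}\sigma}$ in $Q_n$ amounts to multiplying every $a_{\ell,0}$, $e_k^{(r)}$ and $f_k$ by $\lambda$.

The case $m=1$, $K=\varnothing$ is [DS, Theorem 3.11]. For $m=1$ and $K$ the set of all levels, the cycle-counting fraction has
$$\alpha_{2k-1}=(\lambda a_{k-1,0}+a_{k-2,1}+\dots+a_{0,k-1})\,B_k^{(1)} .$$
Deb's theorem is the flat case, in which the first factor collapses to $(\lambda+k-1)a_{k-1}$. Thus cycles can be counted with no loss of variables or symmetry.

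For the next result, put $[k]_q=1+q+\dots+q^{k-1}$ and
$$\Delta g(y)=\frac{g(1+qy)-g(y)}{1+qy-y},\qquad G_0=1,\qquad G_n=\Delta\bigl(y^{m+1}G_{n-1}\bigr).$$
At $q=1$ these are the Gandhi polynomials of order $m+1$:
$$G_n(y)=(y+1)^{m+1}G_{n-1}(y+1)-y^{m+1}G_{n-1}(y).$$

**Theorem 2.** Let $\eta_k=q^ky+[k]_q$ and
$$(\pi_1,\pi_2,\dots)=(\underbrace{\eta_0,\dots,\eta_0}_{m},[1]_q,\underbrace{\eta_1,\dots,\eta_1}_{m},[2]_q,\dots).$$
Then $1+\sum_{n\ge1}y^mG_{n-1}t^n$ is the $m$-branched S-fraction with
$$\alpha_{m+j}=\pi_{j+1}\pi_{j+2}\cdots\pi_{j+m+1}\qquad(j\ge0).$$
All minors of $(G_{i+j})_{i,j\ge0}$ are polynomials in $y,q$ with nonnegative coefficients.

The classical case $m=1$ is known; see [DR, HZ]. At $q=1$, Theorem 2 supplies in every order the branched fraction anticipated in [PSZ]. It is stated in my own normalization, which I have not matched symbol by symbol against their conjecture. For $m=2$ and $y=q=1$, the coefficients $1,2,4,8,12,18,\dots$ produce the generalized Genocchi numbers $1,1,7,145,\dots$.

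Now return to $m=1$. A *record* is the position of a left-to-right maximum, and an *antirecord* is the position of a right-to-left minimum. A block $\{2j-1,2j\}$ is *of the first kind* if $2j-1$ is a valley or $2j$ is fixed. Otherwise it is *of the second kind*. Weight its indices as follows.

| Block | Odd index | Even index |
|---|---|---|
| first kind | $x_1$ if a record, else $u_1$ | $w$ if fixed; otherwise $x_2$ if an antirecord, else $u_2$ |
| second kind | $w'$ if fixed; otherwise $y_2$ if a record, else $v_2$ | $y_1$ if an antirecord, else $v_1$ |

**Theorem 3.** With these weights, the generating function of D-permutations is the S-fraction with
$$\begin{aligned}\alpha_{2k-1}&=[x_1+(k-1)u_1]\,[x_2+(k-1)u_2+w],\\ \alpha_{2k}&=[y_1+(k-1)v_1]\,[y_2+(k-1)v_2+w'].\end{aligned}$$
The same holds if "a record" in the upper left entry is replaced by "the minimum of its cycle".

This solves both forms of [DS, Open Problem 4.4]; the other form is the case $w=u_2$, $w'=v_2$.

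In Theorem 1 the return label replaces the crossing–nesting label at valleys. The last theorem shows that some change of statistics is necessary. Let $Z_n$ be the sum over D-permutations of $[2n]$ of $\lambda^{\operatorname{cyc}\sigma}$ times the master weight of §1.1.

**Theorem 4.** Let $\lambda$ and all $a_\xi,b_\xi$ be positive reals, and let $c,d,e,f$ be families of indeterminates. Then $\sum Z_nt^n$ has a J-fraction
$$\cfrac1{1-\gamma_0t-\cfrac{\beta_1t^2}{1-\gamma_1t-\cdots}}$$
with coefficients in $\mathbb R[c,d,e,f]$ if and only if $\lambda=1$, or $a$ is flat, or $b$ is flat.

### 1.4 Results used

1. The coefficient of $t^n$ in a J-fraction counts Motzkin paths of length $n$. A level step at height $k$ has weight $\gamma_k$, and the weights of a rise to $k$ and a fall from $k$ have product $\beta_k$ [F].
2. A classical T-fraction with $\delta_j=0$ for $j\ge2$ equals the J-fraction with $\gamma_0=\alpha_1+\delta_1$, $\gamma_k=\alpha_{2k}+\alpha_{2k+1}$ and $\beta_k=\alpha_{2k-1}\alpha_{2k}$ for $k\ge1$ [DS, Proposition 2.1]. We call this *contraction*.
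3. All Hankel minors of the coefficient sequence of $F_0$ in (2) are polynomials in the $\alpha_j,\delta_j$ with nonnegative coefficients [PSZ, §9]. By Theorem 1, this coefficientwise positivity passes to $(Q_n)$.

## 2. The coding lemma

The labels up and low come from the Foata–Zeilberger bijection [FZ, SZ]. Counting cycles by inserting arcs in a suitable order is Deb's idea [D]. We record where the orbit first returns, and not only whether it closes. First returns also underlie Foata and Han's B-code [FH] and Poznanović's sorting index for matchings [P].

Call a word in the five types *admissible* if the heights $h_i$ that it determines, starting from $h_0=0$, are nonnegative and end at $0$.

**Lemma 5.** Fix an admissible word, and for each valley choose one of the labels up or ret. Use up at double rises, and low at peaks and double falls. These labels give a bijection from the permutations with this type word onto
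$$\prod_{i\text{ not fixed}}\Lambda_{\operatorname{level}(i)}.$$

*Proof.* Apart from its fixed points, such a permutation consists of two bijections, which can be chosen independently:

- a *lower* one, from peaks and double falls to valleys and double falls, with $\sigma(i)<i$;
- an *upper* one, from valleys and double rises to peaks and double rises, with $\sigma(i)>i$.

First build the lower bijection, treating its sources from left to right. When we reach $i$, the number of unused targets below $i$ is the number of valleys minus the number of peaks in $[i-1]$. This is $h_{i-1}$. In every completion, these targets form $O_{i-1}$. So choosing $\sigma(i)$ is the same as choosing $\operatorname{low}(i)\in\Lambda_{h_{i-1}}$.

Then build the upper bijection, treating its sources from right to left. When we reach $i$, the number of unused targets above $i$ is the number of peaks minus the number of valleys in $(i,N]$. This is $h_i$. In every completion, these targets form $T_i$. So choosing $\sigma(i)$ is the same as choosing $\operatorname{up}(i)\in\Lambda_{h_i}$.

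At this moment $\sigma$ is already defined and injective on $I=(i,N]$, and
$$T_i=I\setminus\sigma(I),\qquad O_i=\sigma(I)\setminus I.$$
Start at $t\in T_i$ and apply $\sigma$ until the orbit leaves $I$. Since $\sigma$ is injective and $t\notin\sigma(I)$, the orbit cannot repeat, so it does leave. For the same reason, the orbits of distinct elements of $T_i$ are disjoint. We obtain an injection $T_i\to O_i$, which is a bijection because the two sets have equal size.

This bijection depends only on the choices already made. At a valley it sends $\sigma(i)$ to $\rho(i)$. So choosing $\sigma(i)$ is also the same as choosing $\operatorname{ret}(i)\in\Lambda_{h_i}$. ∎

## 3. Proof of Theorem 1

A permutation is a D-permutation of order $m$ exactly when its types are those allowed in the table defining $Q_n$. By Lemma 5, we may sum over labels and types independently at each index once the heights are fixed. The resulting weights are:

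- if $r(i)=0$: weight $A_k$ for a step $k-1\to k$, and $D_k$ for a step $k\to k$;
- if $r(i)=r\ge1$: weight $B^{(r)}_{k+1}$ for a step $k+1\to k$, and $C_k^{(r)}$ for a step $k\to k$.

Let $U$ and $E_r$ be the corresponding bidiagonal matrices, with rows indexed by the initial height. Then
$$Q_n=\bigl((E_2\cdots E_m\,U\,E_1)^n\bigr)_{00}.\tag{3}$$

Put $H_i=ph_i+r(i)$. This is a path in $\mathbb N$ from $1$ to $1$. It rises by $1$ at valleys, at double falls, and at fixed points with $r\ge1$. It falls by $m$ at all other indices. Conversely, every path in $\mathbb N$ from $1$ to $1$ with steps $+1$ and $-m$ satisfies $H_i\equiv i+1\pmod p$, and arises from the heights $h_i=\lfloor H_i/p\rfloor$. A path of length $pn$ has $n$ falls.

A rise ending at $H$ has weight $R_H$, and a fall ending at $H$ has weight $R'_H$, where for $1\le r\le m$
$$R_{pk}=A_k,\qquad R_{pk+r}=C_k^{(r)},\qquad R'_{pk}=D_k,\qquad R'_{pk+r}=B_{k+1}^{(r)}.$$
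A closed path crosses each interval $[H-1,H]$ equally often in the two directions. Its weight is therefore unchanged if each rise gets weight $1$ and each fall ending at $H$ gets weight
$$\theta_H=R'_HR_{H+1}\cdots R_{H+m}.\tag{4}$$
Substitution gives $\theta_0=\delta_m$ and $\theta_H=\alpha_{H+m-1}$ for $H\ge1$, with the coefficients stated in the theorem.

Let $t$ mark falls, and put $F_0=\sum Q_nt^n$. For $j\ge1$, let $F_j$ count paths from $j+1$ to $j+1$ that never go below $j+1$. For any $j\ge0$, cut a path counted by $F_j$ at its returns to $j+1$.

A piece that ends with a fall ends with the step $j+1+m\to j+1$. Cut the part before this fall at its last visits to $j+1,\dots,j+m$. This shows that such pieces have generating function $\theta_{j+1}tF_{j+1}\cdots F_{j+m}$.

Other pieces occur only for $j=0$. They end with $m\to0\to1$, and the same decomposition gives $\theta_0tF_1\cdots F_{m-1}$. This proves (2).

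Finally, the minimum of a cycle is a fixed point or a valley. The assertion about $\lambda$ therefore follows from (1). ∎

## 4. Proof of Theorem 2

In Theorem 1, specialize the weights so that
$$A_k=D_k=[k]_q,\qquad C_k^{(r)}=B^{(r)}_{k+1}=\eta_k\qquad(k\ge0).$$
Then $R'_0=0$, and $R_H=R'_H=\pi_H$ for $H\ge1$. By (4), $\sum Q_nt^n$ is the asserted S-fraction. It remains to show that $Q_n=y^mG_{n-1}$ for $n\ge1$.

All the $E_r$ now equal a single matrix $E$. We claim that
$$UE-qEU=U+E.\tag{5}$$
This is the exclusion-process relation of [DEHP]; at $q=1$ it is also the excedance-set recurrence of [ES]. Use $\eta_{k+1}-q\eta_k=1=[k+1]_q-q[k]_q$. The only possibly nonzero entries of the left side are
$$\begin{aligned}
(k,k+1):&\quad [k+1]_q(\eta_{k+1}-q\eta_k)=[k+1]_q,\\
(k+1,k):&\quad \eta_k([k+1]_q-q[k]_q)=\eta_k,\\
(k,k):&\quad \eta_k([k+1]_q-q[k]_q)+[k]_q(\eta_k-q\eta_{k-1})=\eta_k+[k]_q,
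\end{aligned}$$
where the term involving $\eta_{k-1}$ is absent for $k=0$. This proves (5).

For a word $W$ in $U$ and $E$, let $\langle W\rangle$ be its $(0,0)$ entry. Then
$$\langle\varnothing\rangle=1,\qquad\langle EW\rangle=y\langle W\rangle,\qquad\langle WU\rangle=0.\tag{6}$$
Rules (5) and (6) determine $\langle W\rangle$, because repeated use of (5) writes any word as a linear combination of words $E^iU^j$.

Now let the two letters act on polynomials in $y$, by $Eg=yg$ and $Ug=y\,\Delta g$. The identity $\Delta(yg)=(1+qy)\Delta g+g$ shows that these operators satisfy (5). The functional $W\mapsto W\cdot1$ satisfies (6). Hence $\langle W\rangle=W\cdot1$, and (3) gives
$$Q_n=(y^m\Delta\, y)^n\,1=y^m(\Delta\, y^{m+1})^{n-1}\Delta(y)=y^mG_{n-1}.$$

The matrix $(y^mG_{i+j})$ is a submatrix of $(Q_{i+j})$. Its minors have nonnegative coefficients by fact 3 of §1.4. Dividing each minor by a power of $y$ proves the last assertion. ∎

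**A combinatorial interpretation.** In Theorem 1, let $K$ contain all levels and take
$$a_{\ell,0}=e_\ell^{(r)}=q^\ell y,\qquad a_{\ell,\ell'}=q^\ell\ \ (\ell'>0),\qquad b^{(r)}_{\ell,\ell'}=c^{(r)}_{\ell,\ell'}=d_{\ell,\ell'}=q^\ell,\qquad f_k=0.$$
Compared with the specialization above, this only interchanges $A_k$ and $B_k^{(r)}$, so the fraction is the same. Thus
$$y^mG_{n-1}=\sum_\sigma y^{\operatorname{cyc}\sigma}q^{\operatorname{st}\sigma},$$
summed over $\sigma\in\mathfrak S_{pn}$ with excedance set $\{p-1,2p-1,\dots,np-1\}$. Here $\operatorname{st}$ is the sum of the first coordinates of all labels, plus the sum of the levels of the fixed points. The valley weights $q^\ell$ are not flat, so this interpretation uses the return label even for $m=1$.

## 5. Proof of Theorem 3

Three facts follow directly from the definitions:

- an index with $\sigma(i)>i$ is a record exactly when $\operatorname{up}(i)$ has second coordinate $0$;
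- an index with $\sigma(i)<i$ is an antirecord exactly when $\operatorname{low}(i)$ has second coordinate $0$;
- a fixed point is a record exactly when its level is $0$.

Consider a block $\{2j-1,2j\}$ with $h_{2j-2}=k$. Summing over its labels by Lemma 5 gives the following table. The last two rows occur only for $k\ge1$.

| Type of $2j-1$ | Type of $2j$ | $h_{2j}$ | Total weight |
|---|---|---|---|
| valley | double fall or fixed | $k+1$ | $\alpha_{2k+1}$ |
| valley | peak | $k$ | $(x_1+ku_1)(x_2+ku_2)$ |
| double rise or fixed | fixed | $k$ | $(x_1+ku_1)\,w$ |
| double rise or fixed | double fall | $k$ | $\alpha_{2k}$ |
| double rise or fixed | peak | $k-1$ | $\alpha_{2k}$ |

In the third row the odd index has $k+1$ options, of which exactly one is a record. That option is the fixed point if $k=0$, and one of the $k$ double-rise labels otherwise. The second and third rows add up to $\alpha_{2k+1}$.

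So $(h_0,h_2,\dots,h_{2n})$ is a Motzkin path with weights
$$\gamma_0=\alpha_1,\qquad\gamma_k=\alpha_{2k}+\alpha_{2k+1},\qquad\beta_k=\alpha_{2k-1}\alpha_{2k}.$$
This is the contraction of the asserted S-fraction.

For the variant, use return labels at valleys. By (1), the first two rows are unchanged. In the third row, exactly one of the $k+1$ options is a cycle minimum, namely the fixed point. Hence the table is the same. ∎

## 6. Proof of Theorem 4

Conjugation by $i\mapsto2n+1-i$ preserves D-permutations and the number of cycles. It interchanges $a\leftrightarrow b$, $c\leftrightarrow d$ and $e\leftrightarrow f$. Sufficiency follows from Theorem 1, this symmetry, and contraction.

For necessity, suppose that $\lambda\ne1$, that neither $a$ nor $b$ is flat, and that a polynomial J-fraction exists. Let $L\ge2$ be the first level at which $b$ is not flat. By symmetry we may assume that $a$ fails to be flat at some level at most $L$.

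At every level $k\neq L$, set $c=d=0$ and $e_k=f_k=1/\lambda$. Also set $e_L=f_L=0$. For $1\le s\le L$, write $b_s,c_s,d_s$ for the weights with label $(s-1,L-s)$. The specialized J-fraction has coefficients in $\mathbb R[c_1,\dots,c_L,d_1,\dots,d_L]$.

### Step 1. A divisibility condition

Consider the path $H$ of §3. If it rises $j$ times from $2L$ to $2L+1$, its contribution to $Z_n$ is homogeneous of degree $j$ in $c$ and of degree $j$ in $d$. For $j\ge1$ this requires $n\ge2L-1+j$. Equality holds only for the path that climbs straight to $2L$, oscillates $j$ times between $2L$ and $2L+1$, and descends straight to $1$.

Let $\Phi_j$ be the contribution of that path. It is a nonzero polynomial with positive coefficients. Thus $Z_0,\dots,Z_{2L-1}$ are constants, and $\Phi_j$ is the top homogeneous part of $Z_{2L-1+j}$.

By the Motzkin path expansion, $Z_{2k}-\beta_1\cdots\beta_k$ is a polynomial in the coefficients preceding $\beta_k$ in the list $\gamma_0,\beta_1,\gamma_1,\dots$. Likewise, $Z_{2k+1}-\beta_1\cdots\beta_k\gamma_k$ is a polynomial in those preceding $\gamma_k$.

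By induction, $\gamma_0,\beta_1,\dots,\beta_{L-1},\gamma_{L-1}$ are constants, and these $\beta_k$ are nonzero. Indeed, a first vanishing $\beta_k$ would terminate the fraction and make every $Z_n$ constant.

It follows that the top homogeneous part of $\beta_L$ is a nonzero constant times $\Phi_1$. Modulo $\beta_L$ the fraction terminates, so every $Z_n$ is congruent to a constant modulo $\beta_L$. Taking top homogeneous parts gives
$$\Phi_1\mid\Phi_j\qquad\text{for all }j\ge1.\tag{7}$$

### Step 2. A formula for $\Phi_j$

In a permutation contributing to $\Phi_j$, each fixed point has total weight $1$. The other indices are, in order, $L$ valleys, then $j$ double falls alternating with $j$ double rises, then $L$ peaks. Number the valleys from left to right, and likewise the peaks.

Scan from left to right, and rank the open upper arcs $i\to\sigma(i)$ by increasing right endpoint. Suppose the current index has an up label with first coordinate $s-1$.

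- If it is a valley, it inserts a new arc at rank $s$.
- If it is a double rise, it closes the arc of rank $1$ and continues it at rank $s$. This permutes the ranks by the $s$-cycle $\tau_s$, where $\tau_s(1)=s$ and $\tau_s(t)=t-1$ for $2\le t\le s$.

The labels of the $L$ valleys correspond bijectively to the permutations $g\in\mathfrak S_L$, where $g$ sends a valley to its rank just after the last valley. Let $\mathcal A\in\mathbb R[\mathfrak S_L]$ be the sum of these $g$, each weighted by its product of $a$-weights. Define $\mathcal B$ from $b$ in the same way. Put
$$X=\sum_sd_s\tau_s,\qquad Y=\sum_sc_s\tau_s,\qquad x=\sum_sd_s,\qquad y=\sum_sc_s .$$

After the last double rise, the arc of rank $t$ ends at the $t$-th peak. So the upper arcs define a bijection from valleys to peaks, and the weighted sum of these bijections is $X^j\mathcal A$. By the reflection symmetry, the lower arcs give $\omega Y^j\mathcal B\omega$ from peaks to valleys, where $\omega(t)=L+1-t$.

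The upper and lower arcs are chosen independently. The non-singleton cycles of $\sigma$ correspond to the cycles of the composite bijection. Extend $\chi(g)=\lambda^{\operatorname{cyc}g}$ linearly. Since $\chi$ is a class function,
$$\Phi_j=\chi(\omega X^j\mathcal A\,\omega Y^j\mathcal B).$$

Because $b$ is flat below level $L$, the element $\mathcal B$ is a positive multiple of $\sum_gb_{g(L)}g$. The sum of $\chi$ over the permutations sending $L$ to a given $t$ is $\lambda(\lambda+1)\cdots(\lambda+L-2)$ if $t\ne L$, and $\lambda$ times this if $t=L$. This is seen by deleting $L$ from its cycle.

Let $\mathfrak S_L$ act on $\mathbb R^L$ by $(gv)_{g(t)}=v_t$, and take $v=(b_1,\dots,b_L)^{\mathsf T}/\sum_s b_s$. Up to a positive factor independent of $g$, we obtain
$$\chi(g\mathcal B)=1+(\lambda-1)(gv)_L .$$

Normalize $\mathcal A$ to have total mass $1$, and let $M$ be its matrix on $\mathbb R^L$. This matrix is doubly stochastic. Let $\mathbf 1$ be the all-ones vector, and put
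$$\Gamma=(\lambda-1)\Bigl(M-\tfrac1L\mathbf 1\mathbf 1^{\mathsf T}\Bigr)\omega,\qquad\kappa=1+\frac{\lambda-1}L>0 .$$
Dropping a positive constant factor, we have
$$\Phi_j=(xy)^j+(\lambda-1)(X^jM\omega Y^jv)_1=\kappa(xy)^j+(X^j\Gamma Y^jv)_1.\tag{8}$$
All row and column sums of $\Gamma$ vanish, and $v$ is not a constant vector.

### Step 3. The matrix $\Gamma$ is nonzero

Choose the insertion ranks independently, with probabilities proportional to the $a$-weights. Let $M^{(k)}_{t,i}$ be the probability that valley $i$ has rank $t$ after $k$ insertions. Then $M=M^{(L)}$.

Suppose that $k\ge2$ and that all entries of $M^{(k)}$ equal $1/k$. Its last column shows that $a$ is flat at level $k$. Conditioning on the previous rank then gives, for $i,t<k$,
$$1=(k-t)M^{(k-1)}_{t,i}+(t-1)M^{(k-1)}_{t-1,i}.$$
Induction on $t$ shows that all entries of $M^{(k-1)}$ equal $1/(k-1)$.

Since $\lambda\ne1$, the equality $\Gamma=0$ would therefore make $a$ flat at all levels up to $L$. We assumed otherwise, so $\Gamma\ne0$.

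### Step 4. The polynomial $\Phi_1$ is a constant multiple of $xy$

Since $\tau_1=1$, we can write $X=x+X'$ and $Y=y+Y'$, with $X',Y'$ in the span of the elements $\tau_s-1$. This is a linear change of variables.

Let $V=\mathbf 1^\perp$. The element $\tau_L-1$ is invertible on $V$, so the pairs $(X',Y')$ with both members invertible on $V$ are dense. Fix such a pair, with eigenvalues $\mu_i\ne0$ and $\nu_k\ne0$ on $V$. Regard the $\Phi_j$ as elements of $\mathbb C[x,y]$.

Matrices with zero row and column sums form a copy of $\operatorname{End}(V)$. On this space, left multiplication by $X$ followed by right multiplication by $Y$ has characteristic polynomial
$$P(z)=\prod_{i,k}\bigl(z-(x+\mu_i)(y+\nu_k)\bigr)=\sum_jP_j(x,y)z^j .$$
The Cayley–Hamilton theorem and (8) give
$$\sum_jP_j\Phi_{j+1}=\kappa\,xy\,P(xy)=\pm\kappa\,xy\prod_{i,k}(\nu_kx+\mu_iy+\mu_i\nu_k).$$
By (7), $\Phi_1$ divides the right side.

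The polynomial $\Phi_1$ has degree at most one in each of $x$ and $y$. Its coefficient of $xy$ is its value at $X=Y=1$, which is positive. So $\Phi_1$ is a constant times two of the displayed linear factors. Each factor $\nu_kx+\mu_iy+\mu_i\nu_k$ involves both variables, so using one would produce a term $x^2$ or $y^2$. The two factors are therefore $x$ and $y$.

By density, this holds for all $X',Y'$. By (7), every $\Phi_j$ vanishes when $x=0$.

### Step 5. The contradiction

Take $X=\tau_L-1$, so that $x=0$, and take $Y=z+\tau_s$ with $z$ arbitrary. Extracting coefficients of powers of $z$ in (8) gives
$$(X^j\,\Gamma\tau_s^kv)_1=0\qquad\text{for }k\ge0,\ j\ge\max(k,1).$$

Fix $s$ and $k$, and put $\zeta=\Gamma\tau_s^kv\in V$. Since $X$ is invertible on $V$, it acts bijectively on $\operatorname{span}\{X^j\zeta:j\ge0\}$. This space is therefore already spanned by the vectors with $j\ge\max(k,1)$, so all its elements have first coordinate $0$. It contains every cyclic shift $\tau_L^j\zeta$. Hence $\zeta=0$.

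Let $u^{\mathsf T}$ be a nonzero row of $\Gamma$. Its entries sum to zero, so $u$ is not constant. We have shown that
$$u^{\mathsf T}\tau_s^kv=0\qquad\text{for all }s\text{ and }k.\tag{9}$$

Let $s$ be least such that both $u$ and $v$ are nonconstant on $\{1,\dots,s\}$. One of them is constant on $\{1,\dots,s-1\}$. Condition (9) is symmetric in $u$ and $v$ by transposition, so suppose it is $u$. Then $u_s\ne u_1$, and
$$u^{\mathsf T}\tau_s^kv=u_1\sum_{t\le s}v_t+\sum_{t>s}u_tv_t+(u_s-u_1)(\tau_s^kv)_s .$$
As $k$ varies, $(\tau_s^kv)_s$ runs through $v_1,\dots,v_s$, which are not all equal. This contradicts (9). ∎

Positivity cannot simply be dropped from Theorem 4, as the case $\lambda=-1$ of [DS2] shows. I do not classify signed weights.
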